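\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\GQ}{\mathrm{G}_{\Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\size}[1]{\lVert #1\rVert}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Curves of Small Genus over $\Q$ with Infinite Rational Geometric Fundamental Group}
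\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g\geq 7$ and let $C_g$ be the genus $g$ curve $y^2=x\prod_{i=1}^{2g}(x-(2i-1)^2)$ over $\Q$. We show that its point at infinity splits completely in an infinite tower of \'etale covers. This cannot happen in genus $0$ or $1$, and the explicit examples of Keller and Pagano begin in genus $2^{32768}-1$. The proof rests on a criterion of Golod--Shafarevich type which only involves the way in which a set of branch points clusters at the odd primes.
\end{abstract}

\maketitle

\renewcommand{\contentsname}{Table of contents}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec::intro}

A curve with a rational point has a natural analogue of the class field tower of a number field. Let $C$ be a smooth, projective, geometrically connected curve over a field $K$, and let $P\in C(K)$. The \emph{$K$-rational geometric fundamental group} of $(C,P)$ is the Galois group of the maximal unramified Galois extension of $K(C)$ in which $P$ splits completely. It was introduced by Frey, Kani and V\"olklein in \cite{FKV99}, following work of Ihara \cite{Iha83} over finite fields. It is infinite precisely when $C$ has geometrically connected \'etale Galois covers of unbounded degree in which every point above $P$ is rational.

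In this paper we ask for which genera this group can be infinite when $K=\Q$. It is trivial in genus $0$. It is finite in genus $1$, where the covers are isogenies whose kernels consist of rational torsion points. Whether it can be infinite at all was open until recently; see \cite[\S1]{KP26} for the questions of Ihara, Frey--Kani--V\"olklein and Diem--Frey. The first examples were found independently by Keller and Pagano \cite{KP26} and by Chenal \cite{Che26}, in the course of answering a question of Bost and Charles on arithmetic surfaces. Both start from a hyperelliptic curve with $O(g/\log g)$ bad primes and apply the Golod--Shafarevich theorem for large $g$. In this way \cite[Theorem~1.2]{KP26} obtains a curve in every sufficiently large genus, from explicit curves of genus $2^m-1$ with $m\geq 32768$.

We answer the question for all but five values of the genus.

\begin{thm}
\label{thm::mainintro}
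Let $g\geq 7$ and let $C_g/\Q$ be the hyperelliptic curve of genus $g$ given by
$$C_g: y^2=x(x-1^2)(x-3^2)(x-5^2)\cdots\left(x-(4g-1)^2\right).$$
Then $\Q(C_g)$ has an infinite unramified Galois pro-$2$ extension in which the point at infinity splits completely. In particular, for every $g\geq 7$ there is a curve of genus $g$ over $\Q$ with infinite $\Q$-rational geometric fundamental group.
\end{thm}

The same argument applies to the family from which the examples of \cite{KP26} are taken.

\begin{thm}
\label{thm::consecutiveintro}
Let $g\geq 13$. The function field of the genus $g$ curve $y^2=x(x-1)\cdots(x-2g-1)$ over $\Q$ has an infinite unramified Galois pro-$2$ extension in which both points at infinity split completely.
\end{thm}

\begin{remark}
A connected \'etale cover with a rational point is geometrically connected, so both theorems remain true over any field of characteristic $0$. We do not decide the cases $2\leq g\leq 6$ over $\Q$. Our results also concern curves only: unlike \cite{KP26} and \cite{Che26}, we make no claim about the ramification of the covers along the fibres of a model over $\Z$.
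\end{remark}

Both theorems come from a statement about the projective line. For a finite set $A\subset\Z$, let $F_A$ be the compositum of all finite Galois extensions of $\Q(x)$ of $2$-power degree which are unramified outside $A$, have ramification index at most $2$ above $A$, and in which $x=\infty$ splits completely. Here and below, ramification refers to places which are trivial on $\Q$. We give a condition for $F_A$ to be infinite in terms of the first layer of the cluster pictures of $A$, in the sense of \cite{DDMM23}.

\begin{definition}
\label{def::cluster}
Let $q$ be an odd prime. A \emph{$q$-cluster} is a non-empty set $\s$ of the form $A\cap(a+q\Z)$. It is \emph{proper} if $|\s|\geq 2$. Suppose that two points $b<b'$ of $A$ have been marked, with $b'-b$ a power of $2$. Then $\s$ is \emph{inert} if $(a-b)(a-b')$ is a quadratic non-residue modulo $q$ for $a\in\s$. In particular an inert cluster contains neither $b$ nor $b'$.
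\end{definition}

\begin{thm}[Cluster Criterion]
\label{thm::criterionintro}
Let $A\subset\Z$ have $m\geq 5$ elements, with marked points as above, and put $\theta=1-\frac{2}{m}$. Give a proper $q$-cluster $\s$ the weight
$$w_q(\s)=\begin{cases}(|\s|-2+\theta)\,\theta & \s\textrm{ inert},\\ |\s|-2+\theta & \textrm{otherwise},\end{cases}$$
and let
$$E(A)=m+1+(m-4)\theta+\sum_{q}\sum_{\s}w_q(\s),$$
where $q$ runs over the odd primes and $\s$ over the proper $q$-clusters. If $E(A)\leq\frac14(m-2)^2$ then $F_A/\Q(x)$ is infinite.
\end{thm}

\begin{eg}
\label{eg::genus7}
Let $A=\{\pm1,\pm3,\ldots,\pm27\}$ with marked points $\pm1$, so $m=28$ and $\theta=\frac{13}{14}$. Proper $q$-clusters occur only for $q\leq 23$, and the $q$-cluster of $a$ is inert when $a^2-1$ is a non-residue modulo $q$. Table \ref{tab::clusters} lists one element of each proper inert cluster. In each half of the table, the sum is taken over the clusters counted next to it.

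\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c||c|c|c|c|}
\hline
& \multicolumn{2}{c||}{Proper clusters} & \multicolumn{4}{c|}{Proper inert clusters}\\ \hline
$q$ & Number & $\sum(|\s|-1)$ & Elements $a$ & Sizes & Number & $\sum(|\s|-1)$\\ \hline
$3$ & $3$ & $25$ & $3$ & $10$ & $1$ & $9$\\ \hline
$5$ & $5$ & $23$ & $\pm3$ & $6$ & $2$ & $10$\\ \hline
$7$ & $7$ & $21$ & $\pm5,\ 7$ & $4,4$ & $3$ & $9$\\ \hline
$11$ & $11$ & $17$ & $\pm3,\ \pm5,\ 11$ & $3,3,2$ & $5$ & $9$\\ \hline
$13$ & $13$ & $15$ & $\pm3,\ \pm5,\ \pm9$ & $2,2,2$ & $6$ & $6$\\ \hline
$17$ & $11$ & $11$ & $\pm7,\ \pm9,\ \pm15$ & $2,2,2$ & $6$ & $6$\\ \hline
$19$ & $9$ & $9$ & $\pm15,\ \pm17,\ 19$ & $2,2,2$ & $5$ & $5$\\ \hline
$23$ & $5$ & $5$ & $\pm19,\ 23$ & $2,2$ & $3$ & $3$\\ \hline\hline
Total & $64$ & $126$ & & & $31$ & $57$\\ \hline
\end{tabular}
\medskip
\caption{The clusters of $\{\pm1,\pm3,\ldots,\pm27\}$.}
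\label{tab::clusters}
\end{table}

Since $|\s|-2+\theta=(|\s|-1)-\frac1{14}$, we find
$$E(A)=29+24\cdot\frac{13}{14}+\left(126-\frac{64}{14}\right)-\frac1{14}\left(57-\frac{31}{14}\right)=179-\frac{1999}{196}<169=\frac{26^2}{4}.$$
So $F_A$ is infinite. As $A=-A$, it is Galois over $\Q(x^2)$, and we will see that it is an unramified extension of a quadratic extension of $\Q(x^2)$ isomorphic to $\Q(C_7)$.
\end{eg}

The general strategy is due to \cite{KP26} and \cite{Che26}, and like Chenal we work with the Galois action on a pro-$2$ geometric fundamental group. The fall in genus has three sources. First, inertia at $q$ imposes only $|\s|-1$ relations for each $q$-cluster $\s$. This alone proves Theorem \ref{thm::consecutiveintro} for $g\geq 15$. Secondly, when $A$ is symmetric we can divide the curve $y^2=\prod_{a\in A}(x-a)$ by an involution without fixed points. This roughly halves the genus, and brings it down to $8$. Finally, the relations themselves satisfy relations, some of which come from Frobenius elements. We prove a form of the Golod--Shafarevich inequality which takes these into account. They are responsible for the occurrences of $\theta$ in Theorem \ref{thm::criterionintro}, and for the case $g=7$.

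Sections \ref{sec::pi1} and \ref{sec::gs} set up what we need on fundamental groups and on the Golod--Shafarevich method. In Section \ref{sec::local} we describe the action of complex conjugation and of inertia at an odd prime. This is used in Section \ref{sec::relations} to bound the module of relations of $\Gal(F_A/\Q(x))$. The three theorems above are proved in Section \ref{sec::main}.

\subsection{Notation}
Subgroups of profinite groups are closed, and generation is meant topologically. Modules are left modules. Table \ref{tab::notation} lists the notation that is used in more than one section.

\begin{table}[ht]
\centering
\begin{tabular}{cp{5.4cm}cp{5.4cm}}
$A$ & set of $m\geq5$ integers & $b,b'$ & marked points of $A$\\
$\GQ$ & $\Gal(\Qbar/\Q)$, with $\Qbar\subset\C$ & $\chi_D$ & character $\GQ\to\F_2$ of $\Q(\sqrt D)$\\
$\Phi(H)$ & Frattini subgroup of $H$ & $\Lambda$, $N$, $\Pi$ & see Definition \ref{def::groups}\\
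$\Gamma$ & image of $\GQ$ in $\Aut(\Lambda)$ & $S_a$, $\varphi$ & see Definition \ref{def::phi}\\
$R$, $I$ & $\F_2[\Pi]$ and its augmentation ideal & $\size{V}$ & see Definition \ref{def::size}
\end{tabular}
\medskip
\caption{General notation.}
\label{tab::notation}
\end{table}

\section{Background - Fundamental Groups}
\label{sec::pi1}

Let $U=\PP^1_{\Q}\setminus A$. The rational point $\infty$ gives a decomposition $\pi_1(U,\infty)=\pi_1(U_{\Qbar},\infty)\rtimes\GQ$.

\begin{definition}
\label{def::groups}
Let $\Lambda$ be the largest pro-$2$ quotient of $\pi_1(U_{\Qbar},\infty)$ in which the inertia groups above the points of $A$ have order at most $2$. It inherits an action of $\GQ$. Let $N$ be the normal subgroup of $\Lambda$ generated by the elements $\sigma(\lambda)\lambda^{-1}$, for $\sigma\in\GQ$ and $\lambda\in\Lambda$, and let $\Pi=\Lambda/N$.
\end{definition}

Thus $\Pi$ is the quotient of $\Lambda\rtimes\GQ$ by the normal closure of the decomposition group $\GQ$ of $\infty$. In other words $\Pi=\Gal(F_A/\Q(x))$.

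A generator of an inertia subgroup of $\Lambda$ above $a\in A$ will be called a \emph{loop around $a$}. Write $A=\{a_1<\dots<a_m\}$. For $0<i<m$, let $r_i\in\Lambda$ be the class of a vertical line in $\C$ passing between $a_i$ and $a_{i+1}$, oriented upwards and regarded as a closed path based at $\infty$. Put $r_0=r_m=1$. Then $s_i=r_{i-1}^{-1}r_i$ is a loop around $a_i$, and by the Riemann existence theorem $\Lambda$ has the pro-$2$ presentation
\begin{equation}
\label{eq::presentation}
\Lambda=\langle\, s_1,\ldots,s_{m-1}\mid s_1^2,\ldots,s_{m-1}^2,\ r_{m-1}^2\,\rangle,\qquad r_i=s_1\cdots s_i.
\end{equation}

\begin{definition}
\label{def::phi}
The loops around $a$ form a conjugacy class. Write $S_a$ for their image in the $\F_2$-vector space $\Lambda/\Phi(\Lambda)$. By (\ref{eq::presentation}) the $S_a$ span this space, subject only to $\sum_a S_a=0$. Let $\varphi:\Lambda\to\F_2$ be the character with $\varphi(S_b)=\varphi(S_{b'})=1$ and $\varphi(S_a)=0$ for all other $a$.
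\end{definition}

\begin{lemma}
\label{lem::pro2}
We have $N\subseteq\Phi(\Lambda)$, and the image $\Gamma$ of $\GQ$ in $\Aut(\Lambda)$ is a pro-$2$ group.
\end{lemma}
\begin{proof}
Each $a\in A$ is rational, so $\GQ$ permutes the loops around $a$ and fixes $S_a$. Hence it acts trivially on $\Lambda/\Phi(\Lambda)$. This gives the first claim. The second follows because the automorphisms of a finitely generated pro-$2$ group which are trivial on its Frattini quotient form a pro-$2$ group.
\end{proof}

\begin{lemma}
\label{lem::conjugator}
Let $s$ be a loop around $a\in A\setminus\{b,b'\}$, and let $D=(a-b)(a-b')$. For every $\sigma\in\GQ$ there is an $h\in\Lambda$ with $\sigma(s)=hsh^{-1}$ and $\varphi(h)=\chi_D(\sigma)$.
\end{lemma}
\begin{proof}
Let $Z\subseteq\Lambda\rtimes\GQ$ be a decomposition group above $a$ with inertia group $\langle s\rangle$. It surjects onto $\GQ$, and it centralises $s$ because $s$ has order $2$. Choose $h\in\Lambda$ with $h^{-1}\sigma\in Z$. Then $\sigma(s)=hsh^{-1}$.

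The double cover $z^2=(x-b)/(x-b')$ defines a character of $\Lambda\rtimes\GQ$ extending $\varphi$. It is trivial on $\GQ$, since the function $(x-b)/(x-b')$ takes the value $1$ at $\infty$. On $Z$ it is the pullback of $\chi_D$, since the value at $a$ is $D$ up to a square. Evaluating it at $h^{-1}\sigma$ gives $\varphi(h)=\chi_D(\sigma)$.
\end{proof}

\section{Background - The Golod--Shafarevich Method}
\label{sec::gs}

To show that $\Pi$ is infinite we will suppose the contrary and compare Hilbert series, following Golod--Shafarevich and Vinberg (see \cite{Ers12} for a survey). So, \emph{in this section and in Section \ref{sec::relations} we assume that $\Pi$ is finite}. Let $R=\F_2[\Pi]$, with augmentation ideal $I$. By Lemma \ref{lem::pro2}, the map $\lambda\mapsto1+\lambda$ identifies $\Lambda/\Phi(\Lambda)$ with $I/I^2$. We use this to regard the $S_a$ as elements of $I/I^2$, and $\varphi$ as a linear form on $I/I^2$. We fix
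$$t=\frac{2}{m-2}\in(0,1),\qquad\textrm{so that}\qquad\theta=\frac1{1+t}.$$

\subsection{The Size of a Module}

\begin{definition}
\label{def::size}
For a finite $R$-module $V$, let $H_V=\sum_{n\geq0}\dim(I^nV/I^{n+1}V)\,t^n$. The \emph{size} of $V$ is the real number $\size V=H_V/H_R$.
\end{definition}

\begin{lemma}
\label{lem::size}
Size is additive on direct sums, and has the following properties.
\begin{enumerate}
\item If $V'\to V\to V''\to0$ is exact and $V'$ maps into $IV$, then $\size V\leq\size{V''}+t\size{V'}$.
\item If $s\in\Pi$ and $s^2=1$, then $\size{R/R(1+s)}\geq\theta$.
\item $t\size I<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Additivity is clear. (i) For $n\geq 0$ the sequence $V'/I^{n}V'\to V/I^{n+1}V\to V''/I^{n+1}V''\to0$ is exact. Take dimensions, multiply by $t^n$ and sum, using $\sum_n\dim(V/I^{n+1}V)t^n=H_V/(1-t)$.

(ii) Apply (i) to $R/R(1+s)\to R\to R/R(1+s)\to0$, where the first map is right multiplication by $1+s$.

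(iii) We have $tH_I=H_R-1$.
\end{proof}

A module with $k$ generators has size at most $k$, and this is the estimate behind the usual Golod--Shafarevich inequality. We will need to do slightly better when some relations between the generators are known.

\begin{definition}
\label{def::led}
Let $V$ be generated by the ordered list $e_1,\ldots,e_k$. Suppose that $\sum_j\alpha_je_j=0$ with all $\alpha_j\in I$, and let $\ell_j\in I/I^2$ be the class of $\alpha_j$. We call the formal sum $\sum_j\ell_je_j$ a \emph{linear relation}. It is \emph{led by $e_i$} if either
\begin{enumerate}
\item $\varphi(\ell_i)\neq0$, and $\varphi(\ell_j)=0$ for all $j>i$, or
\item $\varphi(\ell_j)=0$ for all $j$, while $\ell_i\neq0$ and $\ell_j=0$ for all $j>i$.
\end{enumerate}
We say that $e_i$ \emph{leads $n$ relations} if there is an $n$-dimensional space of linear relations whose non-zero elements are all led by $e_i$.
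\end{definition}

\begin{lemma}
\label{lem::leading}
If $e_i$ leads $n_i$ relations for each $i$, then $\size V\leq\sum_i\theta^{n_i}$.
\end{lemma}
\begin{proof}
By the theorems of Jennings \cite{Jen41} and Quillen \cite{Qui68}, the graded algebra $\bigoplus_nI^n/I^{n+1}$ is the restricted enveloping algebra $u(L)$ of a graded restricted Lie algebra $L=\bigoplus_{n\geq1}L_n$ with $L_1=I/I^2$. Let $L'=\bigoplus_{n\geq2}L_n$, a restricted ideal. Choose a basis $x_1,\ldots,x_d$ of $L_1$ with $\varphi(x_1)=1$ and $\varphi(x_l)=0$ for $l>1$. Then $u(L/L')=\F_2[x_1,\ldots,x_d]/(x_1^2,\ldots,x_d^2)$. By the Poincar\'e--Birkhoff--Witt theorem $H_R=(1+t)^dH'$, where $H'$ is the Hilbert series of $u(L')$ evaluated at $t$.

Let $\operatorname{gr}V=\bigoplus_nI^nV/I^{n+1}V$ and $W=\operatorname{gr}V/L'\operatorname{gr}V$. Lifts of a homogeneous basis of $W$ generate $\operatorname{gr}V$ over $u(L')$, by the graded Nakayama lemma. So $H_V\leq H'H''$, where $H''$ is the Hilbert series of $W$ evaluated at $t$, and hence $\size V\leq\theta^dH''$.

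Now $W$ is a module over $u(L/L')$, generated in degree $0$ by the $e_j$, in which every linear relation holds. Order the monomials $x_1^{c_1}\cdots x_d^{c_d}e_j$ first by $c_1$, then by $j$, and then lexicographically. This order is compatible with multiplication by the $x_l$. The coefficient of $x_1$ in $\ell\in L_1$ is $\varphi(\ell)$, so a relation led by $e_i$ has leading monomial $x_le_i$ for some $l$. A space of dimension $n_i$ has $n_i$ distinct leading monomials, so this happens for at least $n_i$ values of $l$. Therefore $W$ is spanned by the elements $x_1^{c_1}\cdots x_d^{c_d}e_i$ in which all exponents are at most $1$ and $n_i$ specified exponents vanish. This gives $H''\leq\sum_i(1+t)^{d-n_i}$.
\end{proof}

\subsection{The Relation Module}

\begin{definition}
The \emph{relation module} is $M=N/\Phi(N)$, written additively. It is an $R$-module by conjugation, and it also carries an action of $\GQ$.
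\end{definition}

\begin{prop}
\label{prop::gs}
If $\Pi$ is finite, then $1+\theta^{-1}\size M>\frac14(m-2)^2$.
\end{prop}
\begin{proof}
Let $\partial:\Lambda\to\Omega$ be the universal continuous crossed homomorphism from $\Lambda$ to a finite $R$-module, so $\partial(\lambda\mu)=\partial\lambda+\lambda\,\partial\mu$. There is a standard exact sequence
$$0\longrightarrow M\xrightarrow{\ \partial\ }\Omega\longrightarrow I\longrightarrow0,$$
in which $\partial\lambda\mapsto1+\lambda$; see \cite[\S5.6]{NSW08}. The induced map $\Omega/I\Omega=\Lambda/\Phi(\Lambda)\to I/I^2$ is an isomorphism, so $M$ maps into $I\Omega$. By Lemma \ref{lem::size},
$$\size\Omega<t^{-1}+t\size M.$$

Put $r=r_{m-1}$. By (\ref{eq::presentation}), $\Omega$ is the quotient of $V=\bigoplus_{i=1}^{m-1}\left(R/R(1+s_i)\right)\partial s_i$ by the submodule generated by $(1+r)\partial r$. This element lies in $IV$ and is killed by $1+r$. So there is an exact sequence $R/R(1+r)\to V\to\Omega\to0$ to which Lemma \ref{lem::size}(i) applies. The class of $1+r$ in $I/I^2$ is non-zero, so $\size{R/R(1+r)}\leq\theta$ by Lemma \ref{lem::leading}. Using Lemma \ref{lem::size}(ii) we obtain
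$$(m-1)\theta\leq\size V\leq\size\Omega+t\theta<t^{-1}+t\theta+t\size M.$$
Multiplying by $t/\theta=t(1+t)$ gives $(m-2)t-1<t^2\left(1+\theta^{-1}\size M\right)$. The left hand side is $1$, and $t^{-2}=\frac14(m-2)^2$.
\end{proof}

\section{The Local Galois Actions}
\label{sec::local}

In this section we find generators of $\Gamma$, all but one of which act on $\Lambda$ in a way that we can partly describe. The first is complex conjugation $c$. It fixes $\infty$ and reverses every vertical line, so
\begin{equation}
\label{eq::conjugation}
c(r_i)=r_i^{-1}\qquad\textrm{for }0\leq i\leq m.
\end{equation}

At an odd prime, inertia acts like a braid which moves each point of $A$ only within its own cluster. Comparisons of this kind are well known, and a full description in terms of Dehn twists is given by Hasson and Yelton in \cite{HY20}. We include a proof of the part we need, since it is important for us to keep track of the base point.

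\begin{lemma}
\label{lem::inertia}
Let $q$ be an odd prime and $I_q\subset\GQ$ an inertia group at $q$. There are loops $u_a$ around the points $a\in A$ which generate $\Lambda$, and an ordering of each $q$-cluster $\s$, such that $I_q$ fixes each of the products $\prod_{a\in\s}u_a$.
\end{lemma}
\begin{proof}
After a translation we may assume that the elements of $A$ are non-negative. Write $a=\sum_id_iq^i$ with $0\leq d_i<q$, and put $a(T)=\sum_id_iT^i$. Let $\mathcal O$ be the ring of Witt vectors of $\overline{\F}_q$, and let $B=\Spec\mathcal O[[T]][1/T]$. For $a\neq a'$, the difference $a(T)-a'(T)$ is a power of $T$ times a unit of $\mathcal O[[T]]$. So the $a(T)$ and $\infty$ are disjoint sections of $\PP^1_B$. Let $\mathcal U$ be the complement of the sections $a(T)$.

We use two facts from \cite[Exp.~XIII, \S\S2, 4, 5]{SGA1}. First, as $2$ is invertible on $B$, the maximal pro-$2$ quotients of the fundamental groups of the geometric fibres of $\mathcal U\to B$, based at $\infty$, form a local system on $B$. A path between two geometric points of $B$ therefore identifies the corresponding groups, together with their inertia subgroups and the actions of $\pi_1(B)$. Secondly, by Abhyankar's lemma, the connected finite \'etale covers of $B$ are obtained by adjoining $T^{1/n}$ with $n$ prime to $q$. (They are tame along $T=0$, since the generic point of this divisor has characteristic $0$.)

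Consider the point $\Spec\mathcal O[1/q]\to B$ given by $T=q$, and the point $\Spec\C((T))\to B$ given by an embedding $\mathcal O\to\C$. In both fields the image of $T$ is a uniformiser, so both absolute Galois groups surject onto $\pi_1(B)$. The fibre at the first point is $U_{\mathcal O[1/q]}$, and the Galois group there is $I_q$. At the second point the Galois action is generated by the topological monodromy of the family $\PP^1(\C)\setminus\{a(T):a\in A\}$ around a small circle $|T|=\varepsilon$. So it suffices to prove the statement for this monodromy.

If $\varepsilon$ is small, the points $a(T)$ with $a\in\s$ stay inside the disc of radius $\frac13$ about their common digit $d_0$. These discs are disjoint for distinct $\s$, and the monodromy is induced by a homeomorphism which is the identity outside them. Join $\infty$ to the boundaries of the discs by paths which run outside the discs and meet only at $\infty$. The closed path which follows one of these, goes round the boundary and returns is then fixed by the monodromy. It is a product of standard loops around the points inside that disc, and all these loops together generate the fundamental group.
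\end{proof}

As $\Gamma$ is a pro-$2$ group, $I_q$ acts on $\Lambda$ through its tame quotient. We choose $\tau_q\in I_q$ whose image generates this quotient, and an arithmetic Frobenius element $\Frob_q$ in the same decomposition group. Then
\begin{equation}
\label{eq::tame}
\Frob_q\,\tau_q=\tau_q^{\,q}\,\Frob_q\qquad\textrm{in }\Gamma.
\end{equation}
We also choose any $\kappa\in\GQ$ with $\kappa(\sqrt2)=-\sqrt2$.

\begin{lemma}
\label{lem::generators}
The group $\Gamma$ is generated by the images of $c$, of $\kappa$, and of the $\tau_q$ for those odd primes $q$ for which there is a proper $q$-cluster.
\end{lemma}
\begin{proof}
If not, then since $\Gamma$ is a pro-$2$ group it has a quadratic character $\chi_D$, with $D\neq1$ a squarefree integer, which kills these elements. If there is no proper $q$-cluster then $I_q$ acts trivially on $\Lambda$ by Lemma \ref{lem::inertia}. So $\chi_D$ is unramified at every odd prime, and $D\in\{-1,2,-2\}$. But $\chi_D(c)=0$ forces $D=2$, and $\chi_2(\kappa)\neq0$.
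\end{proof}

\section{Calculating Relations}
\label{sec::relations}

We assume again that $\Pi$ is finite, and bound the size of $M$. For $\sigma\in\GQ$ and $\lambda\in\Lambda$, let $\delta_\sigma(\lambda)\in M$ be the class of $\sigma(\lambda)\lambda^{-1}$. Then
\begin{equation}
\label{eq::cocycle}
\delta_\sigma(\lambda\mu)=\delta_\sigma(\lambda)+\lambda\,\delta_\sigma(\mu),\qquad\delta_{\sigma\sigma'}(\lambda)=\delta_\sigma(\lambda)+\sigma(\delta_{\sigma'}(\lambda)).
\end{equation}
In particular, if $s$ is a loop then $s^2=1$ gives
\begin{equation}
\label{eq::involution}
(1+s)\,\delta_\sigma(s)=0.
\end{equation}
Let $M_\sigma$ be the $R$-submodule of $M$ generated by $\delta_\sigma(\Lambda)$. By (\ref{eq::cocycle}) it is generated by the values of $\delta_\sigma$ on any generating set of $\Lambda$.

\begin{lemma}
\label{lem::sum}
We have $M=M_\kappa+M_c+\sum_qM_{\tau_q}$, where $q$ runs over the odd primes for which there is a proper $q$-cluster.
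\end{lemma}
\begin{proof}
The right hand side is $N_1/\Phi(N)$ for an open normal subgroup $N_1$ of $\Lambda$ contained in $N$. Let $\pi:\Lambda\to\Lambda/N_1$ be the projection. The elements $\sigma\in\Gamma$ with $\pi\circ\sigma=\pi$ form a closed subgroup, which contains the generators of Lemma \ref{lem::generators}. So it is all of $\Gamma$, and $N\subseteq N_1$ by the definition of $N$.
\end{proof}

\subsection{Inert Clusters}

Let $\Lambda'=\ker\varphi$, and let $I'\subseteq I$ be the ideal generated by the elements $1+\lambda$ with $\lambda\in\Lambda'$. Note that $\varphi$ vanishes on the image of $I'$ in $I/I^2$. A point of an inert cluster has two preimages in the double cover defined by $\varphi$, and these are exchanged by Frobenius. The next lemma says that they give rise to the same relation.

\begin{lemma}
\label{lem::frobenius}
Let $s$ be a loop around a point of an inert $q$-cluster, and let $e=\delta_{\tau_q}(s)$. Then there is an $h\in\Lambda$ with $\varphi(h)=1$ and $(1+h)e\in I'M$.
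\end{lemma}
\begin{proof}
Write $\tau=\tau_q$. We calculate in $M/I'M=N/N'$, where $N'=\Phi(N)[N,\Lambda']$. The subgroups $\Lambda'$ and $N'$ are $\GQ$-stable, and $N/N'$ is central in $\Lambda'/N'$. Also $s\in\Lambda'$, as the cluster contains no marked point. With $D$ as in Lemma \ref{lem::conjugator}, we have $\chi_D(\tau)=0$ and $\chi_D(\Frob_q)=1$. So
$$\tau(s)=h_0sh_0^{-1}\ \textrm{ with }h_0\in\Lambda',\qquad\Frob_q(s)=hsh^{-1}\ \textrm{ with }\varphi(h)=1.$$

Thus $e$ is the class of the commutator of $h_0,s\in\Lambda'$. An element of $\GQ$ multiplies $h_0$ and $s$ by elements of $N$, and this does not change their commutator in $\Lambda'/N'$. So $e$ is fixed by $\GQ$ in $M/I'M$. As $q$ is odd, (\ref{eq::cocycle}) now gives $\delta_{\tau^q}(s)=qe=e$ in $M/I'M$. Applying $\Frob_q$ to $\tau(s)s^{-1}$ and using (\ref{eq::tame}) and (\ref{eq::cocycle}), we find that in $M/I'M$
$$e=\Frob_q(e)=\delta_{\tau^q}(hsh^{-1})=h\,\delta_{\tau^q}(s)+(1+hsh^{-1})\,\delta_{\tau^q}(h)=he,$$
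where the last equality holds because $hsh^{-1}\in\Lambda'$.
\end{proof}

\subsection{The Size of the Relation Module}

\begin{prop}
\label{prop::bound}
If $\Pi$ is finite, then $1+\theta^{-1}\size M\leq E(A)$.
\end{prop}
\begin{proof}
We list generators of $M$ in blocks: one for $\kappa$, one for $c$, and one for each odd prime $q$ and each proper $q$-cluster. Within a block the generators are ordered by their index, and the order of the blocks is arbitrary. We then count the relations that each generator leads, and apply Lemma \ref{lem::leading}.

The following observation will be used twice. Let $X,Y\in I/I^2$ be linearly independent, and suppose that $Xe$ and $Y(e+e')$ are linear relations, where $e$ is a generator and $e'$ is a possibly empty sum of earlier generators. Both are led by $e$. Their sum $(X+Y)e+Ye'$ is also led by $e$, unless $\varphi(X)=\varphi(Y)=1$. Outside this case, $e$ therefore leads two relations.

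\emph{The block of $\kappa$.} The module $M_\kappa$ is generated by $\delta_\kappa(s_1),\ldots,\delta_\kappa(s_{m-1})$, and each of these leads one relation by (\ref{eq::involution}). This block contributes $(m-1)\theta$ to the bound of Lemma \ref{lem::leading}.

\emph{The block of $c$.} Let $f_i=\delta_c(r_i)$, which by (\ref{eq::conjugation}) is the class of $r_i^{-2}$. Since $r_1^2=r_{m-1}^2=1$, we have $f_1=f_{m-1}=0$, and $M_c$ is generated by $f_2,\ldots,f_{m-2}$. As $r_i$ commutes with $r_i^{-2}$, we have $(1+r_i)f_i=0$. Also $f_i=f_{i-1}+r_{i-1}\delta_c(s_i)$, so $(1+s_i)r_{i-1}^{-1}(f_i+f_{i-1})=0$ by (\ref{eq::involution}). We obtain the linear relations
$$(S_{a_1}+\dots+S_{a_i})f_i\qquad\textrm{and}\qquad S_{a_i}(f_i+f_{i-1}),$$
with $f_1$ omitted when $i=2$. The two coefficients are linearly independent for $2\leq i\leq m-2$, and $\varphi$ takes the value $1$ on both only if $a_i=b$. So all of these $m-3$ generators lead one relation, and at least $m-4$ of them lead two. This block contributes at most $\theta+(m-4)\theta^2$.

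\emph{The block of a cluster.} Fix $q$, and take loops $u_a$ as in Lemma \ref{lem::inertia}. The elements $\delta_{\tau_q}(u_a)$ generate $M_{\tau_q}$. Let $\s=\{p_0,\ldots,p_k\}$ be a $q$-cluster, listed in the order given by that lemma, and put $e_j=\delta_{\tau_q}(u_{p_j})$. Since $\tau_q$ fixes $u_{p_0}\cdots u_{p_k}$, (\ref{eq::cocycle}) gives
$$e_0=\sum_{j=1}^k(u_{p_0}\cdots u_{p_{j-1}})\,e_j.$$
So $e_0$ may be discarded, and a cluster which is not proper needs no generators. For a proper cluster we keep $e_1,\ldots,e_k$. Applying (\ref{eq::involution}) to each $e_j$, including $e_0$, gives the linear relations
\begin{equation}
\label{eq::clusterrelations}
S_{p_1}e_1,\quad\ldots,\quad S_{p_k}e_k,\qquad S_{p_0}(e_1+\dots+e_k).
\end{equation}
The elements $S_{p_0}$ and $S_{p_k}$ are linearly independent. Moreover $\varphi$ vanishes on at least one of them, because $b\not\equiv b'$ modulo $q$. So $e_1,\ldots,e_{k-1}$ lead one relation each and $e_k$ leads two. This gives a contribution of $(k-1)\theta+\theta^2=(|\s|-2+\theta)\theta$.

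Suppose finally that $\s$ is inert. Then $\varphi$ vanishes on every coefficient in (\ref{eq::clusterrelations}). By Lemma \ref{lem::sum}, the generators in all the blocks together generate $M$. So for each $j\geq1$, Lemma \ref{lem::frobenius} expresses some $(1+h)e_j$ with $\varphi(h)=1$ as a combination of these generators with coefficients in $I'$. This is a linear relation in which $\varphi$ takes the value $1$ on the coefficient of $e_j$ and vanishes on all other coefficients. It keeps this property, and so remains led by $e_j$, after adding any combination of the relations (\ref{eq::clusterrelations}). Hence each $e_j$ leads one more relation than before, and the contribution is multiplied by $\theta$. In both cases the block of $\s$ contributes $\theta\,w_q(\s)$.

Adding up, Lemma \ref{lem::leading} gives
$$\theta^{-1}\size M\leq(m-1)+1+(m-4)\theta+\sum_q\sum_{\s}w_q(\s)=E(A)-1,$$
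as required.
\end{proof}

\section{Main Theorems}
\label{sec::main}

\subsection{The Cluster Criterion}

\begin{proof}[Proof of Theorem \ref{thm::criterionintro}]
If $\Pi=\Gal(F_A/\Q(x))$ is finite, then Propositions \ref{prop::gs} and \ref{prop::bound} give $E(A)>\frac14(m-2)^2$.
\end{proof}

For even $m$, let $A_m=\{\pm1,\pm3,\ldots,\pm(m-1)\}$, with marked points $\pm1$.

\begin{prop}
\label{prop::interval}
The extension $F_{A_m}/\Q(x)$ is infinite for every even $m\geq28$.
\end{prop}
\begin{proof}
The case $m=28$ is Example \ref{eg::genus7}. In general $A_m$ is an arithmetic progression of length $m$ with difference $2$, so it has $\min(m,q)$ clusters at an odd prime $q$. Replacing $\theta$ by $1$ in the definition of $E$ therefore gives
$$E(A_m)\leq E_m:=2m-3+\sum_{3\leq q<m}(m-q).$$
We have $E_{32}=61+162=223\leq225=\frac14\cdot30^2$. Let $m\geq32$ be even. There are $\frac m2$ odd numbers between $3$ and $m+1$, and they include $9$, $15$ and $21$. So at most $\frac m2-3$ of them are prime, and
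$$E_{m+2}-E_m\leq4+2\left(\tfrac m2-3\right)=m-2<m-1=\tfrac14m^2-\tfrac14(m-2)^2.$$
By induction $E_m\leq\frac14(m-2)^2$ for all even $m\geq32$.

It remains to treat $m=30$, where $E_{30}=57+142=199$ and $\theta=1-\frac1{15}$. The primes $q\leq13$ already give $39$ proper clusters, so $E(A_{30})\leq199-\frac{26+39}{15}<196=\frac14\cdot28^2$. In every case Theorem \ref{thm::criterionintro} applies.
\end{proof}

\subsection{Hyperelliptic Curves}

\begin{proof}[Proof of Theorem \ref{thm::consecutiveintro}]
Let $m=2g+2\geq28$, and put $F=F_{A_m}$ and $f(x)=\prod_{a\in A_m}(x-a)$. The map $(x,y)\mapsto(2x-m+1,2^{m/2}y)$ identifies the curve in the theorem with $y^2=f(x)$. As $f$ is monic of even degree, $\Q(x,\sqrt f)/\Q(x)$ is ramified exactly above $A_m$ and is split above $\infty$. Hence $\sqrt f\in F$. The ramification indices of $F/\Q(x)$ are at most $2$, so $F/\Q(x,\sqrt f)$ is unramified. The points at infinity split completely in it, and it is infinite by Proposition \ref{prop::interval}.
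\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::mainintro}]
Let $m=4g\geq28$, and let $F$ and $f$ be as in the previous proof. The automorphism $x\mapsto-x$ of $\Q(x)$ preserves $A_m$ and $\infty$. So any extension of it to an algebraic closure preserves $F$, by the definition of $F$. Putting $X=x^2$, it follows that $F/\Q(X)$ is Galois. Its Galois group is a pro-$2$ group, and is infinite by Proposition \ref{prop::interval}.

The element $Y=x\sqrt f$ lies in $F$ and satisfies
$$Y^2=X\prod_{i=1}^{2g}\left(X-(2i-1)^2\right),$$
so $\Q(X,Y)$ is the function field of $C_g$. Let $\Sigma=\{0,\infty,1^2,3^2,\ldots,(4g-1)^2\}$ be the set of branch points of $\Q(X,Y)/\Q(X)$. The extension $\Q(x)/\Q(X)$ is ramified exactly at $x=0$ and $x=\infty$, while $F/\Q(x)$ is ramified exactly at the points of $A_m$, with index $2$. These two sets are disjoint. So $F/\Q(X)$ has ramification index $2$ above $\Sigma$ and is unramified elsewhere, and hence $F/\Q(X,Y)$ is unramified.

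Finally, a place of $F$ above the point at infinity of $C_g$ lies above $X=\infty$, and therefore above $x=\infty$. Its residue field is $\Q$, because $x=\infty$ splits completely in $F$. So the point at infinity of $C_g$ splits completely in $F$.
\end{proof}

\end{document}
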